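\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}

\begin{document}

\title{Surface subgroups of least genus in random groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the least genus of a surface subgroup in a random group with $m$ generators, relators of length $\ell$ and density $0<d<1/2$ has order $\ell/\ln\ell$, and that for even $\ell$ it is asymptotic to $\frac{(1-2d)\ln(2m-1)}{4}\cdot\frac{\ell}{\ln\ell}$.
\end{abstract}

\section{Introduction}

Calegari and Walker proved in \cite{CW15} that a random group of density $d<1/2$ contains quasiconvex surface subgroups. This answered Gromov's surface subgroup question for random groups. Their surfaces have genus $O(\ell)$, where $\ell$ is the length of the relators. The question remains how small the genus of a surface subgroup can be. (All our surfaces are orientable, and a surface group is the fundamental group of a closed surface $\Sigma_g$ of genus $g\geq 1$.)

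Let $F_m$ be free of rank $m\geq 2$, and let $\Gamma_\ell$ be its random quotient at density $d$ and length $\ell$. The transfer of first-order sentences between $F_m$ and $\Gamma_\ell$, due to Kharlampovich, Miasnikov and Sklinos \cite{KMS}, rests on a lifting theorem: with overwhelming probability (w.o.p.) all solutions in $\Gamma_\ell$ of a fixed system of equations come from solutions in $F_m$. It was proved by Kharlampovich and Sklinos \cite{KhS} for $d<1/16$ and by Massalha \cite{Mass} for $d<1/2$. For the equation
\begin{equation}\label{surf}
[x_1,y_1]\cdots[x_g,y_g]=1
\end{equation}
it implies that the least genus tends to infinity. It gives no rate, because the proof passes to a limit with the system fixed. Related results are known under small cancellation conditions that depend on the system (\cite{Sch} for quadratic equations, \cite{CFH} in general), but at a fixed positive density the small cancellation constant does not improve with $\ell$. We are not aware of sharper bounds on the least genus at positive density.

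Here we let the equation (\ref{surf}) grow with $\ell$ and locate the point where lifting stops. Put
$$\gamma=\frac{(1-2d)\ln(2m-1)}{4},\qquad
\nu=\begin{cases}1&\text{if $\ell$ is even,}\\ 2&\text{if $\ell$ is odd.}\end{cases}$$

\begin{theorem}\label{lift}
Let $0<d<1/2$ and $\varepsilon>0$. W.o.p., for all $g\leq(\gamma-\varepsilon)\ell/\ln\ell$, every homomorphism $\pi_1\Sigma_g\to\Gamma_\ell$ lifts to $F_m$.
\end{theorem}

\begin{theorem}\label{exist}
Let $0<d<1/2$ and $\varepsilon>0$. W.o.p. $\Gamma_\ell$ contains a quasiconvex surface subgroup of genus at most $(\nu\gamma+\varepsilon)\ell/\ln\ell$.
\end{theorem}

The proof of Theorem \ref{lift} follows the two steps described in the appendix of \cite{KMS}. First, a solution that does not lift yields a diagram with few faces. Second, every letter of that diagram is glued to another one, so the relators fit it with probability at most about $(2m-1)^{-(1/2-d)\ell}$. In the first step we replace the shortening argument by a separator theorem, which is uniform in the genus. There are then about $\ell^{2g}$ diagrams to consider, and this gives the constant $\gamma$. For Theorem \ref{exist} we show by a second moment computation that different surfaces seldom have the same boundary word, so that this count is sharp. Since a surface group does not embed in a free group, the two theorems give

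\begin{theorem}\label{main}
Let $0<d<1/2$ and $\varepsilon>0$. W.o.p. the least genus $g_{\min}$ of a surface subgroup of $\Gamma_\ell$ satisfies
$$(\gamma-\varepsilon)\frac{\ell}{\ln\ell}\leq g_{\min}\leq(\nu\gamma+\varepsilon)\frac{\ell}{\ln\ell}.$$
In particular, $g_{\min}\ln\ell/\ell\to\gamma$ in probability as $\ell\to\infty$ through even values.
\end{theorem}

For odd $\ell$ we determine the constant only up to a factor of $2$; see the appendix. The scale $\ell/\ln\ell$ is familiar from \cite{CW13}, where the stable commutator length of a random word in $[F_m,F_m]$ is shown to be asymptotic to $\frac{\ln(2m-1)}{6}\cdot\frac{\ell}{\ln\ell}$.

We will use Ollivier's method of ordering relators by multiplicity \cite{Oll}. It was extended to non-planar diagrams in \cite{Odr}, and to diagrams with part of the boundary on a given graph in \cite{CW15}, \cite{Tsai}. The idea of obtaining an injective surface by attaching relators to a graph with long arcs is from \cite{CW15}. The passage from quadratic equations to diagrams on surfaces is classical \cite{Cul}, \cite{Sch}.

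\section{Preliminary results}

Put $q=2m-1$. The random group is
$$\Gamma_\ell=\langle e_1,\ldots,e_m\mid r_1,\ldots,r_M\rangle,\qquad M=\lfloor q^{d\ell}\rfloor,$$
where the $r_i$ are independent and uniform among the cyclically reduced words of length $\ell$. The number of such words lies between $q^\ell$ and $2q^\ell$. An event holds w.o.p. if its probability tends to $1$ as $\ell\to\infty$. W.o.p. $\Gamma_\ell$ is hyperbolic \cite{Gro}, \cite{Oll}. We denote by $X$ the presentation complex. The parameters $m,d,\varepsilon$ are fixed and $\ell$ is always assumed large. An \emph{arc} of a graph is a maximal path whose interior vertices have degree $2$.

\begin{definition}\label{diag}
Let $Z$ be a set of words. A {\bf diagram} consists of the following data.
\begin{enumerate}
\item Finitely many $\ell$-gons, called faces, with sides numbered cyclically. Each face bears a relator $r_i$. Its $p$-th side carries the $p$-th letter of $r_i$ and has {\bf address} $(i,p)$.
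\item A family of pairwise disjoint intervals, an interval being a sequence of cyclically consecutive sides of a face. Each interval is either {\bf marked}, and then it spells a word of $Z$, or {\bf matched} with exactly one other interval, which spells the same word or its inverse. Accordingly, the sides of two matched intervals are matched in the same or in the opposite order.
\end{enumerate}
The diagram is {\bf reduced} if matched sides never have the same address. Its {\bf genus} is the genus of the graph whose vertices are the faces, two faces being adjacent if they have matched sides. We write $f$ for the number of faces, $s$ for the number of intervals and $c$ for the total length of the intervals.
\end{definition}

\begin{theorem}\label{sep}\cite{GHT}
A graph of genus $g$ with $n$ vertices has a set of at most $6\sqrt{gn}+2\sqrt{2n}+1$ vertices whose removal leaves no component with more than $2n/3$ vertices.
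\end{theorem}

\begin{prop}\label{iso}
Let $Z$ be a fixed set with at most $\ell^2q^{t/2}$ words of each length $t$. Take as relators at most $q^{d\ell}$ independent random reduced words of length $\ell$, none of which assumes any value with probability greater than $2q^{-\ell}$. Then, with probability tending to $1$ uniformly in these data, every reduced diagram of genus at most $\ell$ satisfies
\begin{equation}\label{ineq}
c\leq 2d\ell f+30(f+s)\ln\ell .
\end{equation}
\end{prop}

\begin{proof}
1. A \emph{pattern} on $k$ unknown reduced words of length $\ell$ is a list of conditions of two kinds. The first says that two given intervals spell equal words, or that they spell inverse words. The second says that a given interval, called marked, spells a word of $Z$. Marked intervals must be disjoint. Order the $k\ell$ positions lexicographically. The \emph{weight} $\omega$ of the pattern is the number of unmarked positions matched with an earlier position, plus half the number of marked positions.

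To count the solutions of a pattern with $s$ conditions, choose the words on the marked intervals first, and then the other letters in order. A letter matched with an earlier one is forced. Any other letter has at most $q$ values, or $2m\leq 2q$ values if it begins a word. So there are at most $\ell^{2s}2^kq^{k\ell-\omega}$ solutions, and $k$ relators with given distinct indices satisfy the pattern with probability at most $\ell^{2s}4^kq^{-\omega}$.

For $k\leq\ell^3$ there are at most $3\ell^9$ possible conditions, and at most $q^{dk\ell}$ choices of indices. Since
$$\sum_{k\geq1,\ s\geq0}(3\ell^{11})^s\,4^k\,\ell^{-12(k+s)}\longrightarrow 0,$$
we may assume that every pattern with $s$ conditions that is satisfied by $k\leq\ell^3$ relators with distinct indices has weight
\begin{equation}\label{weight}
\omega\leq dk\ell+12(k+s)\log_q\ell .
\end{equation}

2. Consider a reduced diagram with $f\leq\ell^3$, of any genus. Renumber the relators occurring in it as $r_1,\ldots,r_n$, so that their multiplicities satisfy $\mu_1\geq\cdots\geq\mu_n$, and put $\mu_{n+1}=0$. For a face $\Pi$, let $s(\Pi)$ be the number of its intervals. Let $\omega(\Pi)$ be the number of its sides matched with a side of smaller address, plus half the number of its marked sides. The diagram is reduced, so $\sum_\Pi\omega(\Pi)=c/2$. Put
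$$\psi(\Pi)=\omega(\Pi)-d\ell-12(1+s(\Pi))\log_q\ell ,$$
and let $\Pi_j$ maximize $\psi$ among the faces bearing $r_j$.

Fix $k\leq n$. Among the conditions given by the intervals of $\Pi_1,\ldots,\Pi_k$, keep those that involve only $r_1,\ldots,r_k$. They form a pattern with at most $\sum_{j\leq k}s(\Pi_j)$ conditions and weight at least $\sum_{j\leq k}\omega(\Pi_j)$. By (\ref{weight}), $\sum_{j\leq k}\psi(\Pi_j)\leq0$. Therefore
$$\sum_\Pi\psi(\Pi)\leq\sum_j\mu_j\psi(\Pi_j)=\sum_k(\mu_k-\mu_{k+1})\sum_{j\leq k}\psi(\Pi_j)\leq0 .$$
As $\log_q\ell\leq\ln\ell$, this gives $c\leq2d\ell f+24(f+s)\ln\ell$.

3. Now let $f$ be arbitrary and let the genus be at most $\ell$. We use separators recursively, as in \cite{LT}. While the adjacency graph has a component with $n>\ell^3$ vertices, delete from it at most $10\sqrt{\ell n}$ vertices as in Theorem \ref{sep}, and charge $10\sqrt{\ell/n}$ to each of its $n$ vertices. The total charge of a vertex is at most
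$$\frac{10}{\ell}\sum_{i\geq0}(2/3)^{i/2}\leq\frac{55}{\ell}.$$
So at most $55f/\ell$ faces are deleted. Discarding their intervals, and the intervals matched with these, decreases $c$ by at most $110f$. Part 2 applies to each remaining component. Summing, we get $c\leq2d\ell f+24(f+s)\ln\ell+110f$, which implies (\ref{ineq}).
\end{proof}

\section{Lifting solutions of the surface equation}

In this section we prove Theorem \ref{lift}. A \emph{tiling} is a closed connected oriented surface obtained by gluing in pairs the sides of $f\geq1$ $\ell$-gons. Each polygon bears a relator, read with or against the orientation, and glued sides carry the same label as oriented edges. A tiling is \emph{reduced} if glued sides never have the same address. The relators are cyclically reduced, so a tiling has no vertex of degree one.

\begin{lemma}\label{tiling}
If a homomorphism $\varphi:\pi_1\Sigma_g\to\Gamma_\ell$ does not lift to $F_m$, then there is a reduced tiling of genus at most $g$.
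\end{lemma}

\begin{proof}
Represent $\varphi$, up to conjugation, by a transverse map $\Sigma_g\to X$ (see \cite{Fenn}). This means that finitely many disjoint discs are mapped onto $2$-cells by their characteristic maps, the rest of $\Sigma_g$ is mapped to the $1$-skeleton $X^{(1)}$, and in that rest the preimage of the midpoints of the edges is a properly embedded $1$-manifold. The segments of this $1$-manifold join the sides of the discs in pairs. Choose the map with the fewest discs. There is at least one disc. Otherwise a conjugate of $\varphi$, and hence $\varphi$ itself, would lift to $\pi_1X^{(1)}=F_m$.

Suppose a segment joins two sides with the same address. They lie on different discs, which are mirror images of each other. A small neighbourhood of the two discs and the segment is a disc whose boundary reads a word $ww^{-1}$. We can redefine the map on this disc so that it goes into $X^{(1)}$. This does not change the induced homomorphism and lowers the number of discs, a contradiction.

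Take a component of the union of the discs and the segments, and glue its discs as the segments prescribe. The result is a reduced tiling. It is homeomorphic to a regular neighbourhood of the component with its boundary circles capped off, so its genus is at most $g$.
\end{proof}

\begin{lemma}\label{faces}
W.o.p. every reduced tiling of genus $h\leq\ell$ with $f$ faces satisfies
$$f\leq\frac{720\,h\ln\ell}{(1-2d)\ell}.$$
In particular $h\geq1$.
\end{lemma}

\begin{proof}
The $1$-skeleton has Euler characteristic $2-2h-f$ and no vertex of degree one. So it is a circle, which we regard as one arc, or it has at most $3(2h+f-2)$ arcs. The two sides of an arc are matched intervals. Thus the tiling is a reduced diagram of genus at most $h$, with $Z=\emptyset$, $c=\ell f$ and $s\leq12h+6f$. Proposition \ref{iso} gives $(1-2d)\ell f\leq30(7f+12h)\ln\ell$. The lemma follows, because $210\ln\ell\leq(1-2d)\ell/2$.
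\end{proof}

\begin{lemma}\label{count}
Let $K$ be a constant and $g=O(\ell/\ln\ell)$. The number of ways to glue at most $K$ oriented $\ell$-gons with numbered sides into a closed connected oriented surface of genus between $1$ and $g$, with no vertex of degree one, is at most $\ell^{2g}e^{o(\ell)}$.
\end{lemma}

\begin{proof}
Fix the genus $h$ and the number $f$ of polygons. The corners lying at vertices of degree at least $3$ cut the boundaries of the polygons into $s\leq12g+6K=o(\ell)$ intervals. These corners can be chosen in $e^{o(\ell)}$ ways. The gluing is then determined by a pairing of the intervals.

In the graph whose edges are the arcs of the $1$-skeleton, choose a spanning tree. There are $2h+f-1$ arcs outside it. The intervals along these arcs can be chosen in at most $2^s$ ways and paired in at most $s^{2h+f-1}$ ways. Gluing only these pairs produces the surface cut open along the tree. The remaining intervals, if any, form its single boundary circle, and their pairing is non-crossing on this circle. There are at most $2^s$ such pairings. The total is at most $e^{o(\ell)}\ell^{2g+K}$, as required.
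\end{proof}

\begin{proof}[Proof of Theorem \ref{lift}]
Let $g=\lfloor(\gamma-\varepsilon)\ell/\ln\ell\rfloor$ and $K=\lceil180\ln q\rceil$. By Lemmas \ref{tiling} and \ref{faces} it suffices to show that w.o.p. there is no reduced tiling of genus between $1$ and $g$ with at most $K$ faces.

Fix a gluing as in Lemma \ref{count}. Fix also the direction in which each face is read, and the partition of the faces according to the index of their relator. These last data can be chosen in boundedly many ways. Suppose there are $n$ indices and no two glued sides have the same address. The gluing generates an equivalence relation on the $n\ell$ addresses, and each class has at least two elements. The letter at the first address of a class determines the letters at the others. So at most $2^nq^{n\ell/2}$ tuples of reduced words fit, and the probability that some $n$ relators fit is at most
\begin{equation}\label{fit}
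\bigl(2q^{-(1/2-d)\ell}\bigr)^n=\bigl(2e^{-2\gamma\ell}\bigr)^n .
\end{equation}
Since $n\geq1$, the total probability is at most $\ell^{2g}e^{-2\gamma\ell+o(\ell)}\leq e^{-2\varepsilon\ell+o(\ell)}$.
\end{proof}

\section{Relators that bound surfaces of small genus}\label{constr}

We now begin the proof of Theorem \ref{exist}. Since $d>0$, we can fix $\gamma'$ with
$$\gamma<\gamma'<\min\{\gamma+\varepsilon/2,\ (\ln q)/4\}.$$
Let $L=\lceil\ln\ell/(12\gamma')\rceil$, and let $N$ be the largest odd integer with $6NL\leq\ell-8L$. Then
\begin{equation}\label{N}
N=(2\gamma'+o(1))\frac{\ell}{\ln\ell},\qquad N!=e^{2\gamma'\ell+o(\ell)} .
\end{equation}
For a letter $x$, let $W_x$ be the set of reduced words of length $L$ that begin with $x$ and end with $x^{-1}$. It is closed under inversion. Its cardinality $Q$ does not depend on $x$, and $Q\geq q^{L-3}$. As $\gamma'<(\ln q)/4$, we have
\begin{equation}\label{Q}
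Q^3\geq N,\qquad Q^{3N}\geq q^{\ell/2}e^{-o(\ell)} .
\end{equation}

\subsection{A family of gluings}

We use branched covers of the hexagon that represents a commutator \cite{Wicks}. Take a polygon with $6N$ sides, named in cyclic order
$$A_0\,B_0\,C_0\,A'_0\,B'_0\,C'_0\ \ A_1\,B_1\,C_1\,A'_1\,B'_1\,C'_1\ \cdots\ C'_{N-1},$$
with indices in $\mathbb Z/N$. Let $\sigma$ be the permutation $k\mapsto k+1$. For a triple of permutations $\tau=(\alpha,\beta,\kappa)$ of $\mathbb Z/N$, glue $A_k$ to $A'_{\alpha k}$, $B_k$ to $B'_{\beta k}$ and $C_k$ to $C'_{\kappa k}$, each time reversing the direction. Call $\tau$ \emph{admissible} if
\begin{equation}\label{adm}
\beta=\kappa\alpha,\qquad\alpha^{-1}\beta=\sigma\kappa .
\end{equation}

\begin{lemma}\label{cubic}
An admissible triple gives a surface of genus $(N+1)/2$. Every vertex has degree $3$ and meets one edge of each of the types $A,B,C$.
\end{lemma}

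\begin{proof}
Name a corner by the two sides adjacent to it. By the first equation in (\ref{adm}), the three corners
$$A_kB_k,\qquad C_{\alpha k}A'_{\alpha k},\qquad B'_{\beta k}C'_{\beta k}$$
close up to a vertex. By the second, so do
$$B_kC_k,\qquad A'_{\beta k}B'_{\beta k},\qquad C'_{\kappa k}A_{\kappa k+1}.$$
This accounts for all corners. There are $2N$ vertices, $3N$ edges and one face.
\end{proof}

\begin{lemma}\label{triples}
There is a set $\mathcal P$ of at least $N!$ admissible triples such that, in each of the three coordinates, any given permutation occurs in at most $8^N$ members of $\mathcal P$.
\end{lemma}

\begin{proof}
Given $\beta=\kappa\alpha$, the second equation in (\ref{adm}) is equivalent to each of
$$\kappa\alpha\kappa^{-1}=\alpha\sigma,\qquad\alpha^{-1}\beta\alpha=\sigma\beta,\qquad\alpha^{-1}\kappa\alpha=\sigma\kappa .$$
So the number of admissible triples with a given permutation $x$ in a given coordinate is the order of the centralizer of $x$ if $\sigma x$ is conjugate to $x$, and is zero otherwise. By the Frobenius formula for products of conjugacy classes (see \cite{Zag}), the number of admissible triples in which a given coordinate lies in a class $\mathcal C$ is
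$$n_{\mathcal C}=|\mathcal C|\sum_\chi\frac{\chi(\mathcal C)^2\chi(\sigma)}{\chi(1)},$$
where $\chi$ runs over the irreducible characters of $S_N$. Only the hook characters $\chi_0,\ldots,\chi_{N-1}$ are non-zero on $\sigma$, and for them $\chi_j(\sigma)=(-1)^j$ and $\chi_j(1)=\binom{N-1}{j}$. Hence $n_{\mathcal C}\leq2^{N-1}|\mathcal C|$. By orthogonality, and because $N$ is odd,
$$\sum_{\mathcal C}n_{\mathcal C}=N!\sum_{j=0}^{N-1}(-1)^j\binom{N-1}{j}^{-1}=\frac{2N}{N+1}\,N! .$$
Discard the triples in which some coordinate has a centralizer of order greater than $8^N$. There are at most $2^N$ classes, so at most $3\cdot2^N\cdot2^{N-1}N!/8^N$ triples are discarded. The remaining ones form $\mathcal P$.
\end{proof}

\subsection{The number of boundary words}

Put $a=e_1$ and $b=e_2$. A \emph{labelled gluing} is a triple $\tau\in\mathcal P$ together with a word of $W_a$ for each side $A_k$, a word of $W_b$ for each $B_k$, and a word of $W_{a^{-1}}$ for each $C_k$. A primed side receives the inverse of the word on the side glued to it. We subdivide every side into $L$ edges. By Lemma \ref{cubic}, the three edges leaving a vertex of degree $3$ have labels $a,b,a^{-1}$. So the word read around the polygon, starting with $A_0$, is reduced. Let $\mathcal W$ be the set of words of length $6NL$ obtained in this way.

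\begin{lemma}\label{words}
$|\mathcal W|\geq|\mathcal P|\,q^{\ell/2}e^{-o(\ell)}\geq q^{(1-d)\ell}e^{2(\gamma'-\gamma)\ell-o(\ell)}$.
\end{lemma}

\begin{proof}
For permutations $x,x'$, let $\delta(x,x')$ be $N$ minus the number of cycles of $x^{-1}x'$. Two labelled gluings with triples $\tau,\tau'$ give the same word exactly when they have the same words on the unprimed sides and, for the types $A,B,C$, these words are constant along the cycles of $\alpha^{-1}\alpha'$, $\beta^{-1}\beta'$, $\kappa^{-1}\kappa'$ respectively. So the number of ordered pairs of labelled gluings with the same word is
$$Q^{3N}\sum_{\tau,\tau'\in\mathcal P}Q^{-\delta(\alpha,\alpha')-\delta(\beta,\beta')-\delta(\kappa,\kappa')} .$$

Fix $\tau$, and group the triples $\tau'$ according to the minimum $k$ of the three distances. The number of permutations with $N-k$ cycles is the $k$-th elementary symmetric function of $1,\ldots,N-1$, which is at most $2^NN^k$. By Lemma \ref{triples}, at most $3\cdot2^NN^k8^N$ triples $\tau'$ have minimum $k$. By (\ref{Q}), each contributes at most $Q^{-3k}\leq N^{-k}$. Hence the number of pairs is at most $3N\,16^N|\mathcal P|Q^{3N}$.

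There are $|\mathcal P|Q^{3N}$ labelled gluings, so the Cauchy--Schwarz inequality gives
$$|\mathcal W|\geq\frac{|\mathcal P|Q^{3N}}{3N\,16^N}.$$
Now use (\ref{N}), (\ref{Q}) and $e^{2\gamma}=q^{1/2-d}$.
\end{proof}

\subsection{Closed surfaces bounded by relators}

We complete the words of $\mathcal W$ to length $\ell$ by appending tails. Below, $j$ is chosen so that each tail has length $\ell-6NL$. Since $8L\leq\ell-6NL<20L$, we have $L\leq j\leq9L$.

If $\ell$ is even, put
$$z_1=b^{-j}\,a^Lb^La^{-2L}b^{-L}a^L\,b^{j}.$$
Given a labelled gluing with word $w_1$, take an $\ell$-gon reading $w_1z_1$. Glue $w_1$ as before, and glue $b^{-j}$ to $b^j$. Glue $b^L$ to $b^{-L}$, the first $a^L$ to the first half of $a^{-2L}$, and the last $a^L$ to the second half. The tail adds two branch vertices and four arcs. We obtain a closed surface $S$ of genus $(N+3)/2$.

If $\ell$ is odd, put
$$z_1=b^{-j}a^{2L+1}b^j,\qquad z_2=b^{-j}a^{-2L-1}b^j .$$
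Given two labelled gluings with words $w_1,w_2$, take $\ell$-gons reading $w_1z_1$ and $w_2z_2$. In each of them glue $w_i$ as before and glue $b^{-j}$ to $b^j$. This leaves one boundary circle on each, with a path of length $j$ attached to it. Glue the two circles together, respecting labels, so that the two points of attachment are at distance $L$. We obtain a closed surface $S$ of genus $N+1$.

In both cases $S$ has $\nu$ faces and genus $(\nu\gamma'+o(1))\ell/\ln\ell$. Let $Y$ be its $1$-skeleton, which has $\nu\ell/2$ edges. A tail starts at a vertex where only the labels $a,b,a^{-1}$ were in use, and it starts with $b^{-1}$. The labels at the new vertices are also distinct. So $Y$ is \emph{folded}: edges leaving the same vertex have different labels. In particular the words $w_iz_i$ are cyclically reduced. The degrees in $Y$ are $2$, $3$ or $4$, and the arcs have lengths between $L$ and $9L$. Therefore
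\begin{equation}\label{paths}
Y\text{ has at most }6\ell\cdot3^{t/L}\text{ reduced paths of length }t .
\end{equation}

\begin{definition}
Let $T=\lfloor\ell/16\rfloor$. A {\bf boundary path} is a path in $Y$ that runs along consecutive sides of a face of $S$, in either direction. The surface $S$ is {\bf clean} if no boundary path of length $T$ has the same label as a different path in $Y$.
\end{definition}

For every word of $\mathcal W$ fix one labelled gluing that produces it. Every element of $\mathcal W^\nu$ now determines a surface $S$.

\begin{lemma}\label{clean}
The proportion of elements of $\mathcal W^\nu$ whose surface is clean tends to $1$.
\end{lemma}

\begin{proof}
Fix $\nu$ triples in $\mathcal P$. This fixes $Y$ as an unlabelled graph. Fix a boundary path $\xi$ and a different reduced path $p$, both of length $T$. By (\ref{paths}) there are $e^{o(\ell)}$ such pairs.

Suppose that $\xi$ and $p$ have the same label in some labelling. They cannot cross the same oriented edge at the same time, since $Y$ is folded and $\xi\neq p$. They cannot cross opposite edges at the same time either, since no letter equals its inverse. So equality of the labels ties every edge of $\xi$ to a different unoriented edge. The path $\xi$ contains at least $T/2$ unoriented edges.

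List the edges of $Y$ arc by arc. At least $T/4$ of them are not first in their class under the equivalence relation generated by the ties, and their labels are forced by earlier ones. Any other label has at most $q$ values, given the earlier ones. So $\xi$ and $p$ have the same label in at most $q^{\nu\ell/2-T/4}$ labellings.

Thus at most $|\mathcal P|^\nu q^{\nu\ell/2-T/4}e^{o(\ell)}$ tuples of labelled gluings give a surface that is not clean. By Lemma \ref{words} this number is $o(|\mathcal W|^\nu)$.
\end{proof}

\begin{prop}\label{special}
W.o.p. there are $\nu$ relators of $\Gamma_\ell$, called special, with the following properties.
\begin{enumerate}
\item They are the boundary words of the faces of a clean surface $S$ as above.
\item Let $Z$ be the set of labels of reduced paths in the $1$-skeleton $Y$ of $S$. Then (\ref{ineq}) holds for all reduced diagrams of genus $0$ whose faces bear non-special relators.
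\end{enumerate}
\end{prop}

\begin{proof}
The sets $E_i=\{wz_i: w\in\mathcal W\}$, $i\leq\nu$, are disjoint. By Lemma \ref{words}, $M|E_i|/(2q^\ell)\to\infty$, so w.o.p. each $E_i$ contains a relator. Declare the first relator in each $E_i$ special, and condition on the indices of the special relators.

All relators remain independent. The special ones are uniform in the sets $E_i$, so the first property follows from Lemma \ref{clean}. Each of the others is uniform among the cyclically reduced words lying outside some (possibly none) of the $E_i$. As $|E_i|\leq2q^{\ell-8L}$, it assumes each value with probability at most $2q^{-\ell}$. Now condition also on the values of the special relators. This fixes $Z$, which by (\ref{paths}) has at most $\ell^2q^{t/2}$ words of length $t$. Proposition \ref{iso} gives the second property.
\end{proof}

\section{Injectivity and quasiconvexity}

In this section we finish the proof of Theorem \ref{exist}. Assume the conclusion of Proposition \ref{special}. The labels define a map $S\to X$.

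\begin{lemma}\label{area}
Let $p_0$ be a path in $Y$, and let $u$ be a reduced word equal in $\Gamma_\ell$ to the label of $p_0$. Consider the pairs $(p,D)$, where $p$ is a path in $Y$ homotopic to $p_0$ in $S$ relative to the endpoints, and $D$ is a van Kampen diagram whose boundary reads the label of $p$ followed by $u^{-1}$. Choose a pair that minimizes first the number $f$ of faces of $D$, and then $|p|$. Then
$$(1-2d)\ell f\leq12|u| .$$
\end{lemma}

\begin{proof}
We may assume $f\geq1$. By minimality $D$ is reduced, that is, no edge is shared by two sides with the same address. The path $p$ is also reduced, and so is its label, because $Y$ is folded. Hence a vertex of degree one in $D$ can occur only at an endpoint of $p$. Subdivide the arcs of $D$ at these endpoints. The $1$-skeleton of $D$ has first Betti number $f$, so there are at most $3f+1$ arcs. They cut the boundaries of the faces into at most $8f$ intervals.

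Call a face special if it bears a special relator, and ordinary otherwise. Let $f_0$ and $f_1$ be the numbers of special and ordinary faces. We claim that an interval of a special face that runs along $p$, or along a special face, is shorter than $T$. Suppose it contains $T$ consecutive sides. The sides of $S$ with the same addresses form a boundary path $\xi$.

If the interval runs along $p$, then $\xi$ coincides with the corresponding subpath of $p$, because $S$ is clean. Remove from $D$ the interior of the face and of one of these $T$ edges. In $p$, replace that edge by the rest of the boundary of the corresponding face of $S$. This gives a pair with fewer faces, a contradiction.

If the interval runs along a special face, the opposite sides give a boundary path $\xi'$ with the same label, and $\xi'=\xi$ because $S$ is clean. Since $T>9L$, this path passes through a vertex of degree at least $3$. The link of that vertex in $S$ is a cycle of length at least $3$, so a corner there is determined by its two edges. Hence $\xi$ and $\xi'$ pass through the same corner of the same face of $S$. Then two sides with the same address share an edge of $D$, again a contradiction. This proves the claim.

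Every other side of a special face lies on $u$ or is shared with an ordinary face. So $\ell f_0\leq8fT+|u|+\ell f_1$. Since $8T\leq\ell/2$, we get
\begin{equation}\label{first}
\ell f\leq2|u|+4\ell f_1 .
\end{equation}

The ordinary faces form a reduced diagram of genus $0$ in the sense of Definition \ref{diag}. Arcs with ordinary faces on both sides give the matched intervals. The intervals along $p$ or along special faces spell words of $Z$, and we mark them. For this diagram $c\geq\ell f_1-|u|$ and $s\leq8f$. By (\ref{ineq}),
\begin{equation}\label{second}
(1-2d)\ell f_1\leq|u|+270f\ln\ell .
\end{equation}
Together, (\ref{first}) and (\ref{second}) give $(1-2d)\ell f\leq6|u|+1080f\ln\ell$. The lemma follows, because $1080\ln\ell\leq(1-2d)\ell/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exist}]
First apply Lemma \ref{area} with $u$ empty. Then $f=0$, so the reduced path $p$ has a freely trivial label and is constant. Thus every path in $Y$ whose label is trivial in $\Gamma_\ell$ is a loop that is null-homotopic in $S$. In particular $\pi_1S\to\Gamma_\ell$ is injective.

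Next let $p_0$ represent an arbitrary element of $\pi_1S$, let $u$ be a geodesic word for its image, and take $(p,D)$ as in Lemma \ref{area}. Suppose $p$ passes twice through a vertex of $D$. The subpath in between bounds a subdiagram, so it is a null-homotopic loop in $S$ by the previous paragraph. Cutting off this subdiagram contradicts minimality. So the edges of $p$ are distinct in $D$, and each is a side of a face or is traversed by $u$. Therefore
$$|p|\leq\ell f+|u|\leq\Bigl(1+\frac{12}{1-2d}\Bigr)|u| .$$
Hence $\pi_1S$ is undistorted, and so it is quasiconvex in the hyperbolic group $\Gamma_\ell$. Its genus is $(\nu\gamma'+o(1))\ell/\ln\ell\leq(\nu\gamma+\varepsilon)\ell/\ln\ell$.
\end{proof}

Theorems \ref{lift} and \ref{exist} now imply Theorem \ref{main}.

\section{Appendix: On the parity of the length}

A tiling with $f$ faces has $f\ell/2$ edges, so $f$ is even when $\ell$ is odd. This is why Section \ref{constr} uses two relators in that case.

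The factor $2$ cannot be avoided by any surface that uses more than one relator. Indeed, let $g\leq(2\gamma-\varepsilon)\ell/\ln\ell$. By Lemma \ref{faces}, w.o.p. reduced tilings of genus at most $g$ have boundedly many faces. By Lemma \ref{count} and (\ref{fit}) with $n\geq2$, the probability that a tiling with so few faces uses two different relators is at most $\ell^{2g}e^{-4\gamma\ell+o(\ell)}$, which tends to zero.

So for odd $\ell$ the constant in Theorem \ref{main} can be smaller than $2\gamma$ only because of tilings in which a single relator appears an even number of times. We have not excluded such tilings, and the exact constant for odd $\ell$ remains open.

\end{document}
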